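\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{noitemsep,label=(\arabic*)}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\newcommand{\xl}{\underline{x}}
\newcommand{\xh}{\bar{x}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}}

\title{Four Cutoffs for the Burden of Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kattwinkel and Preusser ask how a principal should divide a surplus with a privately informed agent when either of them can pay for evidence. Their main theorem says that a tight mechanism with random audits sorts types into five intervals, on which the agent's effort alternately falls and rises. This note gives a short, self-contained proof. The four boundaries between the intervals are defined first, each as the zero of a strictly increasing function. The efforts are then verified by convexity. The argument yields a formula for the mechanism in terms of its loss function. It also shows that one endpoint in the original statement must be excluded.
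\end{abstract}

\section{Introduction}

A tax authority that doubts a declaration can audit it, or it can reward the taxpayer for documenting it. Which taxpayers should be asked to do the work? \citet{kp}, henceforth KP, answer this question in a model of surplus division in which both sides can pay for evidence. They study \emph{tight} mechanisms. In such a mechanism, neither the profit from a type nor a type's loss from cheating can be raised without lowering one of these quantities somewhere.

Their main theorem describes the tight mechanisms with random audits. The audit probability falls with the surplus. The agent's effort falls, rises, falls, rises and falls again on five nondegenerate intervals, and the refunds switch on in a fixed order.

This note gives a simpler proof of that theorem. KP define five sets of types according to which constraints bind at the optimum. They must then show that the sets are ordered, are intervals, and have interior points. I go in the opposite direction: I write down the boundaries and check optimality between them. There are three steps.

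First, I replace the loss function by its increasing concave envelope. This recovers KP's reduction to a separate problem for each type. In that problem the principal minimizes the largest of three strictly convex functions of the agent's effort.

Second, I minimize each of the three functions on its own. Two minimizers are explicit. For the third, a single comparison of first-order conditions gives continuity, strict monotonicity of the effort, and monotonicity of the associated audit probability.

Third, I measure rents as fractions of the largest feasible refund. In these units each boundary is the zero of a strictly increasing function. Between boundaries, the optimal effort is one of the three minimizers or a kink between two of them. All claims of the theorem can be read off the resulting formula.

The proof uses only the intermediate value theorem and elementary facts about convex functions of one variable. No result of KP is assumed.

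Section~\ref{sec:model} recalls the model, and Section~\ref{sec:tight} states the theorem and the formula. Sections~\ref{sec:discussion} and~\ref{sec:literature} compare the argument with earlier work. Appendix~\ref{app:proofs} contains the complete proof.

\section{Model}\label{sec:model}

The model and the assumptions are KP's. Monotonicity and convexity are weak unless called strict, and $[t]_+=\max\{t,0\}$.

\subsection{Set-up}

The agent's type is a surplus $x\in[\xl,\xh]$, where $0\le\xl<\xh<\infty$. The principal owns funds $\tau>0$. The agent hands over an advance $y\le x$ and privately chooses a probability $e_A$ of finding evidence. If the agent shows none, the principal audits with probability $e_P$. Evidence from either side reveals $x$, and an agent who is caught with $y<x$ forfeits everything. Otherwise the principal keeps the advance and pays a refund. The refund is $r_A$ after the agent's evidence, $r_P$ after an audit, and $r_\emptyset$ if there is no evidence.

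A scheme $m$ assigns efforts $e_A(y),e_P(y)\in[0,1]$ and refunds $r_A(y),r_P(y),r_\emptyset(y)\in[0,y+\tau]$ to every $y\in[\xl,\xh]$. KP disregard $r_\emptyset$ where $e_P=1$ and $r_P$ where $e_P=0$, as these refunds are never paid. I normalize them to $0$ and $y+\tau$, respectively.

The effort costs $c_A$ and $c_P$ are three times differentiable, strictly increasing and strictly convex on $[0,1]$. Both vanish at $0$, as do their first derivatives.

\subsection{Incentives and profit}

\paragraph*{Evidence.} A truthful type $y$ who shows no evidence expects the refund
\[
R(y)=e_P(y)r_P(y)+(1-e_P(y))r_\emptyset(y).
\]
The scheme is \emph{obedient} if this type is willing to disclose evidence and $e_A(y)$ maximizes $e\,(r_A(y)-R(y))-c_A(e)$. As in KP, attention is restricted to schemes in which the maximum equals the \emph{evidence rent} $u(e_A(y))$, where
\[
u(e)=e\,c_A'(e)-c_A(e).
\]
All these requirements hold if $r_A=R+c_A'(e_A)$. The agent's utility and the principal's profit are
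\begin{align*}
U_m(y)&=R(y)+u(e_A(y)),\\
\Pi_m(y)&=y-U_m(y)-c_A(e_A(y))-(1-e_A(y))\,c_P(e_P(y)).
\end{align*}
The \emph{efficient effort} $e_A^{\eff}(y)$ minimizes $c_A(e)+(1-e)c_P(e_P(y))$.

\paragraph*{Truthfulness.} The \emph{loss function} is
\[
\lambda_m(x)=\inf_{y\in[\xl,x]}\big\{e_P(y)\,x+(1-e_P(y))(y-r_\emptyset(y))\big\}.
\]
Taking $y=x$ shows that $\lambda_m(x)\le x$. A \emph{mechanism} is an obedient scheme that satisfies
\begin{equation}\label{eq:IC}\tag{IC}
U_m(x)\ge x-\lambda_m(x)\qquad\text{for all }x.
\end{equation}

\subsection{Assumptions}

\begin{assumption}\label{as:1}
$\tau\ge c_A'(1)>c_P(1)$.
\end{assumption}

\begin{assumption}\label{as:2}
$\xl+\tau>c_P'(1)\big((1-e)u''(e)/c_A''(e)-e\big)$ for all $e\in(0,1]$.
\end{assumption}

\begin{assumption}\label{as:3}
$K(e)=u(e)+c_A(e)=e\,c_A'(e)$ is strictly convex.
\end{assumption}

For $e>0$, Assumption~\ref{as:3} gives $K'(e)>K(e)/e=c_A'(e)$, so $u'(e)=e\,c_A''(e)>0$. Thus $u$ increases strictly from $u(0)=0$. Let $L=c_P'(1)/(\xl+\tau)$. Assumption~\ref{as:2} is used only through the following consequence:
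\begin{equation}\label{eq:reg}
e\mapsto c_A'(e)-k(1-e)u'(e)\quad\text{is strictly increasing for every }k\in[0,L].
\end{equation}
Indeed, the derivative is $c_A''\cdot\big[1-k\big((1-e)u''/c_A''-e\big)\big]$, which is positive on $(0,1]$.

\section{Tight mechanisms}\label{sec:tight}

\begin{definition}
A mechanism $m'$ is \emph{tighter} than $m$ if $\Pi_{m'}\ge\Pi_m$ and $\lambda_{m'}\ge\lambda_m$ pointwise. A mechanism $m$ is \emph{tight} if every tighter mechanism has the same profit and loss functions as $m$. It has \emph{random audits} if $0<e_P(y)<1$ for some $y$.
\end{definition}

\subsection{The five intervals}

The following is KP's Theorem~1, written in terms of cutoffs.

\begin{theorem}\label{thm:main}
For every tight mechanism $m$ with random audits there are cutoffs
\[
\xl\le y_0<y_1<y_2<y_3<y_4<y_5\le\xh
\]
such that the set $\{y:0<e_P(y)<1\}$ is the union of
\begin{gather*}
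\mathrm{SuperLow}=[y_0,y_1)\text{ or }(y_0,y_1),\qquad \mathrm{Low}=[y_1,y_2],\qquad \mathrm{Middle}=(y_2,y_3),\\
\mathrm{High}=[y_3,y_4],\qquad \mathrm{SuperHigh}=(y_4,y_5),
\end{gather*}
and the following hold.
\begin{enumerate}
\item $e_P$ equals $1$ on $[\xl,y_0)$ and $0$ on $[y_5,\xh]$. It is decreasing, and strictly so on $[y_0,y_4]$. It is right-continuous at $y_0$ and continuous elsewhere.
\item $e_A$ is constant on $[\xl,y_0)$ and $0$ on $[y_5,\xh]$. It strictly decreases on each of $[y_0,y_1]$, $[y_2,y_3]$ and $[y_4,y_5]$, and strictly increases on each of $[y_1,y_2]$ and $[y_3,y_4]$. It is right-continuous at $y_0$ and continuous elsewhere. The difference $e_A-e_A^{\eff}$ is negative on $[\xl,y_2)$, zero on $[y_2,y_3]\cup[y_5,\xh]$, and positive on $(y_3,y_5)$.
\item $r_\emptyset$ is increasing, and it is positive exactly for $y>y_4$.
\item $r_P$ is increasing. It is positive exactly for $y>y_2$, and it equals $y+\tau$ exactly for $y\ge y_3$.
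\item $U_m$ is constant on $[\xl,y_0)$, strictly decreasing on $[y_0,y_1]$, and strictly increasing on $[y_1,\xh]$. Its infimum is positive.
\item \eqref{eq:IC} is strict below $y_1$ and binds from $y_1$ on.
\item $\Pi_m$ is increasing.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:main}. In claim (5), KP print the closed interval $[\xl,y_0]$. That version holds exactly when $e_P$ does not jump at $y_0$, and Appendix~\ref{app:example} exhibits a tight mechanism in which it jumps. Every other claim of their theorem is contained in the statement above.

\subsection{How to locate the cutoffs?}\label{sec:how}

\paragraph*{One problem per type.}
Let $\Lambda$ consist of the increasing concave functions $\lambda$ on $[\xl,\xh]$ with $\xl\le\lambda(x)\le x$. For $\lambda\in\Lambda$, the \emph{information rent} is
\[
I(y)=y-\lambda(y).
\]
It is convex, nonnegative and zero at $\xl$, hence increasing. Since $\lambda$ and $I$ both increase and sum to the identity, both are continuous.

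Given $\lambda$, call efforts $(e,p)\in[0,1]^2$ of the agent and the principal \emph{admissible at $y$} if, for all $x\in[\xl,\xh]$,
\begin{align}
\lambda(x)&\le px+(1-p)y,\label{eq:A}\tag{A}\\
\lambda(x)&\le p(x+\tau)+\lambda(y)+u(e).\label{eq:B}\tag{B}
\end{align}
Condition \eqref{eq:A} deters deviations to $y$ when $r_\emptyset=0$. Condition \eqref{eq:B} deters them when $r_P=y+\tau$ and $r_\emptyset$ pays the rest of the information rent. The \emph{cost} of the pair is
\[
\Gamma(y,e,p)=\max\{u(e),I(y)\}+c_A(e)+(1-e)c_P(p).
\]

\begin{proposition}\label{prop:reduction}
Let $m$ be tight and $\lambda=\lambda_m$. Then $\lambda\in\Lambda$. For every $y$, the pair $(e,p)=(e_A(y),e_P(y))$ has least cost among the admissible pairs, and no pair $(e,p')$ with $p'<p$ is admissible. Moreover, $\Pi_m(y)=y-\Gamma(y,e,p)$, and the refunds at $y$ satisfy
\begin{equation}\label{eq:refunds}
R=[I(y)-u(e)]_+,\qquad p\,r_P=\min\{R,p(y+\tau)\},\qquad (1-p)r_\emptyset=[R-p(y+\tau)]_+.
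\end{equation}
\end{proposition}

This reduction is due to KP. Appendix~\ref{app:reduction} gives a direct proof.

\paragraph*{Three candidate efforts.}
Let $\alpha(y)$ be the least $p\in[0,1]$ satisfying \eqref{eq:A}. For $s>-\tau$, let
\[
\beta(s)=\max_{x\in[\xl,\xh]}\frac{[\lambda(x)-s]_+}{x+\tau}.
\]
Then $(e,p)$ is admissible at $y$ exactly when $p\ge P(y,e)$, where
\[
P(y,e)=\max\{\alpha(y),\beta(\lambda(y)+u(e))\}.
\]
By Proposition~\ref{prop:reduction}, $e_A(y)$ minimizes $C(y,e)=\Gamma(y,e,P(y,e))$, and $e_P(y)=P(y,e_A(y))$. The function $C$ turns out to be the largest of
\begin{align*}
C_1(y,e)&=u(e)+c_A(e)+(1-e)\,c_P(\alpha(y)),\\
C_2(y,e)&=I(y)+c_A(e)+(1-e)\,c_P(\alpha(y)),\\
C_3(y,e)&=I(y)+c_A(e)+(1-e)\,c_P\big(\beta(\lambda(y)+u(e))\big).
\end{align*}
Each $C_i(y,\cdot)$ is strictly convex, and its minimizer $e_i(y)$ decreases in $y$. The kinks between the three functions lie where $u(e)=I(y)$ and where $u(e)=J(y)$, with
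\[
J(y)=I(y)-\alpha(y)(y+\tau).
\]

\paragraph*{Four crossings.}
Let
\[
\rho_i(y)=\frac{I(y)-u(e_i(y))}{y+\tau},\qquad i=1,2,3.
\]
This is the information rent left unpaid by the $i$th candidate, as a fraction of the largest refund. Above the types with no information rent, each $\rho_i$ strictly increases, while $\alpha$ decreases. The four inner cutoffs are the solutions of
\begin{equation}\label{eq:cutoffs}
\rho_1(y_1)=0,\qquad \rho_2(y_2)=0,\qquad \rho_2(y_3)=\alpha(y_3),\qquad \rho_3(y_4)=\alpha(y_4).
\end{equation}
The efforts are then given by
\begin{equation}\label{eq:solution}
\begin{array}{c|ccccc}
y&[\xl,y_1]&[y_1,y_2]&[y_2,y_3]&[y_3,y_4]&[y_4,\xh]\\ \hline
u(e_A)&u(e_1)&I&u(e_2)&J&u(e_3)\\
e_P&\alpha&\alpha&\alpha&\alpha&\beta(\lambda+u(e_3))
\end{array}
\end{equation}
The agent's effort falls when it follows a candidate and rises when it follows a kink. Three candidates and two kinks make five intervals.

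\section{Discussion}\label{sec:discussion}

\paragraph*{What the argument replaces.}
KP's proof (their Appendices A.3 and A.4) passes through five lemmas, three propositions and two auxiliary theorems, the last of which is proved in seven steps. Four parts of it are no longer needed.
\begin{enumerate}
\item They order the five sets by single-crossing comparisons across regimes, in the manner of \citet{ms94}. Here the order comes from the monotone functions in \eqref{eq:cutoffs}.
\item They use a limit of first-order conditions to show that Low and High are not single points. Here this follows from $e_1<e_2$ at $y_2$ and $e_2<e_3$ at $y_4$.
\item They obtain continuity from Berge's theorem, and strict monotonicity on SuperHigh from the envelope theorems of \citet{ms02} and an almost-everywhere differentiability argument. Here identity \eqref{eq:split} gives both for $e_3$, and it also makes the audit probability monotone on SuperHigh. The other pieces of \eqref{eq:solution} are explicit.
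\item They regularize the loss function with a running supremum followed by an infimum over deviations. Here one envelope suffices.
\end{enumerate}

\paragraph*{Why divide by $y+\tau$?}
KP treat their function $d_2(y,e)=J(y)-u(e)$ as increasing in $y$. In general it is not (Appendix~\ref{app:example}). The ratio $J(y)/(y+\tau)$ is increasing, and this is all that the theorem requires.

\section{Related literature}\label{sec:literature}

The model, the notion of tightness and the theorem belong to KP. So do the type-wise problem, the bounds $\alpha$ and $\beta$, and the three objectives, which correspond to their $\pi_1,\pi_2,\pi_3$. Inequality \eqref{eq:key} is a one-sided version of their Lemma~6. All of these ingredients are derived afresh below. What this note adds is the construction of the cutoffs, the verification of \eqref{eq:solution}, and the shorter treatment of $\lambda$, $\alpha$ and $e_3$. I know of no proof of the theorem other than KP's.

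The model extends costly state verification \citep{townsend}. When only the principal can obtain evidence, \citet{bs} find that audit probabilities fall with the report. \citet{cw} find that tax schedules are increasing and concave, with marginal rates that determine the audit probabilities. The envelope in Appendix~\ref{app:reduction} is in their spirit. KP also describe a companion note on tightness in that setting, which I have not consulted.

Identity \eqref{eq:split} borrows a device of \citet{minty}: if a monotone relation is parametrized by the sum of its coordinates, each coordinate is a nonexpansive function of the parameter. Only the one-dimensional case is needed, and it is proved where it is used.

\section{Concluding remarks}

A loss function determines three falling efforts and two kinks, and their crossings determine the tight mechanism. Which loss function is best for a given type distribution is a separate question. KP's results on that question are neither used nor reproved here.

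\appendix
\section{Proofs}\label{app:proofs}

\subsection{Proof of Proposition \ref{prop:reduction}}\label{app:reduction}

Given $\lambda\in\Lambda$, a type $y$ and a pair $(e,p)$, the smaller of the right sides of \eqref{eq:A} and \eqref{eq:B} is the increasing affine function
\begin{equation}\label{eq:line}
\ell(x)=px+(1-p)y-[I(y)-u(e)-p(y+\tau)]_+.
\end{equation}
So the pair is admissible exactly when $\lambda\le\ell$. On $[\xl,y]$ this is automatic, because there $\lambda(x)\le\min\{x,\lambda(y)\}\le\ell(x)$. Every pair with $p=1$ is admissible.

\step{1}{An upper bound on the profit of any mechanism $m$.}
Let $\lambda$ be the pointwise infimum of all increasing affine functions lying above $\max\{\xl,\lambda_m\}$. The identity is one of them, so $\lambda\in\Lambda$ and $\lambda\ge\lambda_m$. Fix $y$ and let $(e,p)=(e_A(y),e_P(y))$. By \eqref{eq:IC}, $R(y)+u(e)\ge I(y)$. Since refunds lie in $[0,y+\tau]$,
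\begin{equation}\label{eq:bounds}
U_m(y)\ge\max\{u(e),I(y)\},\qquad (1-p)r_\emptyset(y)\ge[I(y)-u(e)-p(y+\tau)]_+.
\end{equation}
The second inequality gives
\begin{equation}\label{eq:chain}
\lambda_m(x)\le px+(1-p)(y-r_\emptyset(y))\le\ell(x)\qquad\text{for }x\ge y.
\end{equation}
On $[\xl,y]$ we have $\lambda_m\le\lambda\le\ell$, and in particular $\ell\ge\ell(\xl)\ge\xl$. Thus $\ell$ is among the functions that define $\lambda$, so $(e,p)$ is admissible. The first inequality in \eqref{eq:bounds} gives $\Pi_m(y)\le y-\Gamma(y,e,p)$.

\step{2}{For every $\lambda\in\Lambda$, the least cost is attained by a mechanism.}
At each $y$ the admissible pairs form a nonempty compact set. Pick one of least cost, define $R,r_P,r_\emptyset$ by \eqref{eq:refunds}, and put $r_A=R+c_A'(e)$. All refunds lie in $[0,y+\tau]$, because $R\le y$ and $c_A'(1)\le\tau$. The resulting scheme $m^*$ is obedient. A type $x$ who deviates to $y$ loses exactly $\ell(x)\ge\lambda(x)$, so $\lambda_{m^*}\ge\lambda$. Since $U_{m^*}=\max\{u(e),I\}\ge I$, condition \eqref{eq:IC} holds. The profit at $y$ is $y$ minus the least cost.

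\step{3}{Tightness.}
Let $m$ be tight, take $\lambda$ from Step 1, and take $m^*$ from Step 2. Then
\[
\lambda_m\le\lambda\le\lambda_{m^*},\qquad \Pi_m(y)\le y-\Gamma(y,e_A(y),e_P(y))\le\Pi_{m^*}(y),
\]
and tightness turns these into equalities. So $\lambda_m=\lambda$, the pair $(e,p)=(e_A(y),e_P(y))$ has least cost, and the first inequality in \eqref{eq:bounds} is an equality. The latter gives the formula for $R$.

Next, $e<1$. Otherwise $(1-\varepsilon,1)$ would be cheaper for small $\varepsilon>0$, as $c_A'(1)>c_P(1)$. Hence the cost is strictly increasing in the audit probability, and no $(e,p')$ with $p'<p$ is admissible.

Finally, suppose the second inequality in \eqref{eq:bounds} is strict. Then $p>0$, since $p=0$ would give $r_\emptyset(y)=R(y)=[I(y)-u(e)]_+$. By \eqref{eq:chain}, $\lambda<\ell$ on the compact interval $[y,\xh]$. So $p$ can be lowered slightly without losing admissibility, a contradiction. The resulting equality gives the rest of \eqref{eq:refunds}.\qed

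\subsection{Preparations}\label{app:prep}

Fix a tight mechanism $m$ with random audits, let $\lambda=\lambda_m$, and put
\[
z=\lambda(\xh),\qquad y_0=\max\{y:\lambda(y)=y\},\qquad y_5=\min\{y:\lambda(y)=z\}.
\]
By concavity, $\lambda$ is strictly increasing on $[\xl,y_5]$. The rent $I$ is zero up to $y_0$ and positive afterwards. As $I$ is convex, $I(y)/(y-y_0)$ increases for $y>y_0$. Multiplying by $(y-y_0)/(y+\tau)$ shows that
\begin{equation}\label{eq:rent}
I(y)/(y+\tau)\quad\text{is strictly increasing on }[y_0,\xh].
\end{equation}

For $y<y_0$, condition \eqref{eq:A} at $x=y_0$ forces $p=1$. Also $y_0=\lambda(y_0)\le z$. If $y_0=z$, then $(0,0)$ is admissible at every $y\ge y_0$ and is cheaper than any other pair, so audits are not random. Hence $y_0<z$. This gives $\lambda(z)<z$, and therefore
\[
y_0<z<y_5.
\]

\subsubsection{The least audit probability}

The function $\beta$ is a maximum of affine functions with slopes in $[-1/(\xl+\tau),0]$. So it is convex, decreasing and continuous. It takes values in $[0,1)$ because $\lambda(x)\le x$, and it is positive exactly below $z$.

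\begin{lemma}\label{lem:audit}
The function $\alpha$ equals $1$ on $[\xl,y_0)$. It is continuous on $[y_0,\xh]$, strictly decreasing on $[y_0,z]$, and zero on $[z,\xh]$. Moreover,
\begin{equation}\label{eq:switch}
P(y,e)=\alpha(y)\ \text{ if }u(e)\ge J(y),\qquad P(y,e)=\beta(\lambda(y)+u(e))\ \text{ if }u(e)\le J(y).
\end{equation}
\end{lemma}

\begin{proof}
The case $y<y_0$ was noted above. Condition \eqref{eq:A} reads $(1-p)(x-y)\le I(x)$. So for $y\ge y_0$, with $1/0=\infty$,
\[
\frac1{1-\alpha(y)}=\max\Big\{1,\ \sup_{x\in(y_0,\xh]}\frac{x-y}{I(x)}\Big\}.
\]
As a supremum of decreasing affine functions of $y$, the right side is convex, decreasing and lower semicontinuous. The last two properties make it right-continuous at $y_0$. For $y>y_0$ it is at most $\max\{1,\xh/I(y)\}$, hence finite and continuous. It equals $1$ exactly when $y\ge z$. A decreasing convex function decreases strictly until it reaches its minimum. This proves the claims about $\alpha$.

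The right side of \eqref{eq:A} minus that of \eqref{eq:B} is $J(y)-u(e)+(\alpha(y)-p)(y+\tau)$. If $u(e)\ge J(y)$, then \eqref{eq:A} implies \eqref{eq:B} at $p=\alpha(y)$. If $u(e)\le J(y)$, then \eqref{eq:B} implies \eqref{eq:A} at every $p\le\alpha(y)$, so no $p<\alpha(y)$ satisfies \eqref{eq:B}. This proves \eqref{eq:switch}.
\end{proof}

By definition, $C\ge C_i$ for each $i$. By \eqref{eq:switch} and $J\le I$,
\begin{equation}\label{eq:pieces}
C=C_1\ \text{ if }u(e)\ge I,\qquad C=C_2\ \text{ if }J\le u(e)\le I,\qquad C=C_3\ \text{ if }u(e)\le J.
\end{equation}

\subsubsection{The three candidates}

The derivatives $K'$ and $c_A'$ are continuous and strictly increasing. They vanish at $0$ and exceed $c_P(1)$ at $1$. So $C_1$ and $C_2$ are strictly convex in $e$, with minimizers given by
\begin{equation}\label{eq:e12}
K'(e_1(y))=c_P(\alpha(y))=c_A'(e_2(y)).
\end{equation}
Thus $e_1$ and $e_2$ are continuous, strictly increasing transformations of $\alpha$, and both vanish where $\alpha$ does. Below $z$ we have $0<e_1<e_2$, since $K'>c_A'$ on $(0,1]$.

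For the third candidate, write $\gamma=c_P\circ\beta$.

\begin{lemma}\label{lem:third}
For every $y$, the function $C_3(y,\cdot)$ is strictly convex. Let $e_3(y)$ be its minimizer, and let $s_3(y)=\lambda(y)+u(e_3(y))$. Then:
\begin{enumerate}
\item for $y\ge y_5$, $e_3(y)=0$ and $s_3(y)=z$;
\item for $y<y_5$, $s_3(y)<z$ and $c_A'(e_3(y))>\gamma(s_3(y))$;
\item $e_3$ and $s_3$ are continuous, $s_3$ is increasing, and $e_3$ is strictly decreasing on $[\xl,y_5]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\gamma$ is convex, and its one-sided derivatives $\gamma'_\pm$ lie in $[-L,0]$. Below $z$ we have $\gamma>0=\gamma(z)$, and so $\gamma'_\pm<0$. From $z$ on we have $\gamma=\gamma'_\pm=0$; at $z$ itself this uses $c_P'(0)=0$. The one-sided derivatives of $C_3(y,\cdot)$ at $e$ are $D_\pm(e,\lambda(y)+u(e))$, where
\[
D_\pm(e,s)=c_A'(e)+(1-e)u'(e)\gamma'_\pm(s)-\gamma(s).
\]
For $e\le e'$ and $s<s'$,
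\begin{equation}\label{eq:key}
D_+(e,s)\le D_+(e',s)\le D_-(e',s').
\end{equation}
The first inequality is \eqref{eq:reg}, and it is strict if $e<e'$. The second holds because $\gamma'_+(s)\le\gamma'_-(s')$ and $\gamma(s)\ge\gamma(s')$, and it is strict if $s<z$. Since $D_-\le D_+$, the continuous function $C_3(y,\cdot)$ has a strictly increasing right derivative. It is therefore strictly convex.

For $y\ge y_5$ we have $C_3=I+c_A$, which gives (1). For $y<y_5$ the minimizer is interior, because $D_+(0,\lambda(y))=-\gamma(\lambda(y))<0$ and $D_-(1,\cdot)\ge c_A'(1)-c_P(1)>0$. In both cases,
\begin{equation}\label{eq:foc}
D_-(e_3,s_3)\le0\le D_+(e_3,s_3).
\end{equation}
Let $y<y_5$. The left inequality forces $s_3<z$, since otherwise $D_-(e_3,s_3)=c_A'(e_3)>0$. The right inequality then gives $c_A'(e_3)>\gamma(s_3)$. This proves (2).

If one type has a strictly higher $s_3$ than another, then it has a strictly lower $e_3$. Otherwise \eqref{eq:key}, \eqref{eq:foc} and $s_3\le z$ would give $0\le D_+<D_-\le0$. Now take $y<y'$ and write
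\begin{equation}\label{eq:split}
\big[s_3(y')-s_3(y)\big]+\big[u(e_3(y))-u(e_3(y'))\big]=\lambda(y')-\lambda(y).
\end{equation}
Whenever the first bracket is nonzero, the second is nonzero and has the same sign. Hence both lie in $[0,\lambda(y')-\lambda(y)]$, and the second is positive whenever the right side is. This proves (3).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

\step{1}{The equations \eqref{eq:cutoffs} have unique solutions in $[y_0,\xh]$, and $y_0<y_1<y_2<y_3<y_4<z$.}

On $[y_0,\xh]$, each $u(e_i)$ is continuous, nonnegative and decreasing. By \eqref{eq:rent}, each $\rho_i$ is therefore continuous and strictly increasing there, and so is each $\rho_i-\alpha$.

At $y_0$ we have $I=0$ and $\alpha,e_1,e_2>0$. So $\rho_1$, $\rho_2$, $\rho_2-\alpha$ and $\rho_3-\alpha$ are negative. At $z$ we have $I>0$ and $\alpha=e_1=e_2=0$, while $\rho_3(z)=(z-s_3(z))/(z+\tau)>0$ by Lemma~\ref{lem:third}(2). So all four functions are positive. Each therefore has exactly one zero, and it lies in $(y_0,z)$.

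Since $e_1<e_2$ below $z$, we have $\rho_1(y_2)>\rho_2(y_2)=0$, so $y_1<y_2$. Since $\rho_2(y_3)=\alpha(y_3)>0$, we have $y_2<y_3$. At $y_4$ we have $u(e_3)=J$, so $\alpha=\beta(s_3)$ by \eqref{eq:switch}. Lemma~\ref{lem:third}(2) then gives $c_A'(e_3)>c_P(\alpha)=c_A'(e_2)$ at $y_4$. Hence $\rho_2(y_4)>\rho_3(y_4)=\alpha(y_4)$, so $y_3<y_4$.

\step{2}{The efforts are given by \eqref{eq:solution}.}

By Step 1, and because $I=0$ below $y_0$,
\[
\begin{array}{c|ccccc}
y&[\xl,y_1]&[y_1,y_2]&[y_2,y_3]&[y_3,y_4]&[y_4,\xh]\\ \hline
&I\le u(e_1)&u(e_1)\le I\le u(e_2)&J\le u(e_2)\le I&u(e_2)\le J\le u(e_3)&u(e_3)\le J
\end{array}
\]
Fix $y$ and suppress it. In the first, third and fifth columns, \eqref{eq:pieces} gives $C(e_i)=C_i(e_i)$ for $i=1,2,3$, respectively. Since $C\ge C_i$ and $e_i$ is the only minimizer of $C_i$, it is also the only minimizer of $C$.

In the second column, take $i=1$ and choose $t\in[e_1,e_2]$ with $u(t)=I$. In the fourth, take $i=2$ and choose $t\in[e_2,e_3]$ with $u(t)=J$. In both cases $e_i\le t\le e_{i+1}$, and $C(t)=C_i(t)=C_{i+1}(t)$ by \eqref{eq:pieces}. Strict convexity gives
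\[
C(e)\ge C_i(e)>C(t)\ \text{ for }e>t,\qquad C(e)\ge C_{i+1}(e)>C(t)\ \text{ for }e<t.
\]
So $t$ is the only minimizer of $C$. This proves the formula for $u(e_A)$, and the formula for $e_P$ follows from \eqref{eq:switch}.

\step{3}{Claims (1) and (2), and the five intervals.}

The formulas in \eqref{eq:solution} hold on closed intervals, and each is continuous from $y_0$ on. So both efforts are continuous on $[y_0,\xh]$. Below $y_0$ we have $\alpha=1$, so both are constant there.

On $[y_0,y_4]$, the audit probability $e_P=\alpha$ is positive and strictly decreasing, because $y_4<z$. On $[y_4,\xh]$, $e_P=\beta(s_3)$ is decreasing, and it is positive exactly below $y_5$, by Lemma~\ref{lem:third}. Thus $e_P$ is interior exactly on $(y_0,y_5)$ and, if $\alpha(y_0)<1$, at $y_0$.

The effort $e_A$ strictly decreases on $[y_0,y_1]$ and $[y_2,y_3]$ by \eqref{eq:e12}. By Lemma~\ref{lem:third}, it strictly decreases on $[y_4,y_5]$ and vanishes afterwards. It strictly increases on $[y_1,y_2]$, because $I$ does. It strictly increases on $[y_3,y_4]$, because there $J/(y+\tau)=I/(y+\tau)-\alpha$ is positive and strictly increasing.

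The efficient effort solves $c_A'(e)=c_P(e_P(y))$, so it equals $e_2$ on $[\xl,y_4]$. On $[\xl,y_1]$ we have $e_A=e_1<e_2$. On $[y_1,y_2)$ we have $u(e_A)=I<u(e_2)$. On $[y_2,y_3]$ we have $e_A=e_2$. On $(y_3,y_4]$ we have $u(e_A)=J>u(e_2)$. On $[y_4,y_5)$, Lemma~\ref{lem:third}(2) says that $e_A>e_A^{\eff}$. From $y_5$ on, both are zero.

\step{4}{Claims (3) to (7).}

By \eqref{eq:refunds} and \eqref{eq:solution}, the ratio $R/(y+\tau)$ equals $0$ on $[\xl,y_2]$, equals $\rho_2$ on $[y_2,y_3]$, equals $e_P$ on $[y_3,y_4]$, and equals $\rho_3\ge e_P$ on $[y_4,\xh]$. Hence
\[
\frac{r_P}{y+\tau}=
\begin{cases}
0,&y\le y_2,\\
\rho_2/\alpha,&y_2\le y\le y_3,\\
1,&y\ge y_3,
\end{cases}
\qquad\quad
\frac{r_\emptyset}{y+\tau}=
\begin{cases}
0,&y\le y_4,\\[2pt]
1-\dfrac{1-\rho_3}{1-e_P},&y\ge y_4.
\end{cases}
\]
The functions $\rho_2$ and $\rho_3$ strictly increase, $\rho_3<1$, and $\alpha$ and $e_P$ decrease. So the first ratio rises strictly from $0$ to $1$ on $[y_2,y_3]$, and the second rises strictly from $0$ on $[y_4,\xh]$. This proves (3) and (4).

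By \eqref{eq:refunds}, $U_m=\max\{u(e_A),I\}$. Below $y_1$ this equals $u(e_1)>I$, and from $y_1$ on it equals $I$. This proves (6). It also proves (5), with minimum value $I(y_1)=u(e_1(y_1))>0$.

Finally,
\[
\Pi_m(y)=\max_{e\in[0,1]}\big\{\min\{y-u(e),\lambda(y)\}-c_A(e)-(1-e)c_P(P(y,e))\big\}.
\]
The maximand increases in $y$, because $\lambda$ increases and $P(\cdot,e)$ decreases. This proves (7).\qed

\subsection{A tight mechanism with a jump}\label{app:example}

This subsection is not needed for Theorem~\ref{thm:main}. It justifies the half-open interval in claim (5). We have $U_m=u(e_1)$ on $[\xl,y_1]$. So if $y_0>\xl$, then by \eqref{eq:e12} the utility at $y_0$ equals the utility below $y_0$ exactly when $e_P(y_0)=1$. The following example has $e_P(y_0)<1$.

Take $y_0\in(\xl,\xh)$ and $\theta\in(0,1)$, and let $\lambda(x)=\min\{x,\,y_0+\theta(x-y_0)\}$. Build $m$ from $\lambda$ as in Step 2 of Appendix~\ref{app:reduction}. Let
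\[
V(p)=\min_{e\in[0,1]}\{K(e)+(1-e)c_P(p)\}.
\]
This function is strictly increasing, because the minimizer is below $1$. Every pair $(e,\theta)$ is admissible at $y_0$, so $\Pi_m(y_0)\ge y_0-V(\theta)$.

Let $m'$ be tighter than $m$, and let $p'$ be its audit probability at $y_0$. Refunds are nonnegative, so $\Pi_{m'}(y_0)\le y_0-V(p')$. Hence $p'\le\theta$. The deviation to $y_0$ then shows that $\lambda_{m'}(x)\le\lambda(x)$ for $x\ge y_0$, and the same bound is automatic for $x<y_0$. Therefore $\lambda_{m'}=\lambda_m=\lambda$. Step 1 of Appendix~\ref{app:reduction}, applied to $m'$, now gives $\Pi_{m'}\le\Pi_m$. So $m$ is tight. It has $e_P(y_0)=\alpha(y_0)=\theta$, and its utility jumps down at $y_0$.

In this example, $\alpha(y)=1-(1-\theta)(\xh-y_0)/(\xh-y)$ on $[y_0,z]$. The right derivative of $J$ at $y_0$ is thus $1-2\theta+(1-\theta)(y_0+\tau)/(\xh-y_0)$, which is negative for $\theta$ near $1$. So $J$ need not be increasing.

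\end{document}
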